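\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\To}{\longrightarrow}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[The norm of the free Banach lattice over a lattice]{The norm of the free Banach lattice generated by a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a corrected version of the description, due to Avil\'es and Rodr\'iguez Abell\'an, of the free Banach lattice generated by a lattice. A correction is needed: their space of functions is the right one, but their formula for the norm fails for a countable distributive lattice. We show that the formula becomes exact when finite sums are replaced by integrals, that it always holds up to a factor $2$, and that it holds unchanged for finite lattices, linear orders and Boolean algebras.
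\end{abstract}

\maketitle

\setlength{\parskip}{3mm}

\section{Introduction}

Our aim is to simplify the representation of the free Banach lattice generated by a lattice as a space of functions, which is the main theorem of A.~Avil\'es and J.~D.~Rodr\'iguez Abell\'an in \cite{ARA19}. We do not prove that theorem as it is stated there, because in that form it is false. We give a counterexample, and a short proof of a corrected statement that holds for every lattice.

Free Banach lattices over sets were constructed by B.~de Pagter and A.~W.~Wickstead \cite{dPW15}, and over Banach spaces by A.~Avil\'es, J.~Rodr\'iguez and P.~Tradacete \cite{ART18}. In \cite{ARA19} the generators form a lattice $\LL$, which we always take to be nonempty. For a map $T$ from $\LL$ into a Banach lattice, write $\norm{T}=\sup_{x\in\LL}\norm{Tx}$.

\begin{defn}\label{free}
A Banach lattice $E$ with a bounded lattice homomorphism $\phi:\LL\To E$ is the \emph{free Banach lattice generated by $\LL$}, written $FBL\langle\LL\rangle$, if each bounded lattice homomorphism $T$ from $\LL$ into a Banach lattice $X$ factors as $T=\hat T\circ\phi$ for a unique Banach lattice homomorphism $\hat T:E\To X$, and $\|\hat T\|=\norm{T}$.
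$$\xymatrix{\LL\ar_{\phi}[d]\ar[rr]^T&&X\\
E\ar_{\hat{T}}[urr]&& }$$
\end{defn}

Let $\LL^\ast$ be the set of lattice homomorphisms from $\LL$ into $[-1,1]$, a compact subset of $[-1,1]^\LL$. Put $\delta_x(x^\ast)=x^\ast(x)$ for $x\in\LL$ and $x^\ast\in\LL^\ast$. For $f:\LL^\ast\To\mathbb{R}$, let
\begin{equation}\label{star}
\norm{f}_\ast=\sup\set{\sum_{k=1}^n\abs{f(x_k^\ast)} : n\in\mathbb{N},\ x_k^\ast\in\LL^\ast,\ \sup_{x\in\LL}\sum_{k=1}^n\abs{x_k^\ast(x)}\leq 1}.
\end{equation}
We denote by $V$ the vector lattice generated by the functions $\delta_x$, and by $F$ its closure in the Banach lattice of functions with $\norm{f}_\ast<\infty$. From now on $\phi(x)=\delta_x$. The assertion of \cite[Theorem~1.2]{ARA19} is that $(F,\norm{\cdot}_\ast)$, with $\phi$, satisfies Definition~\ref{free} for every $\LL$. It has been in use since then, for instance in \cite{AMRR2,BT26}, and we know of no earlier correction.

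\begin{thm}\label{counter}
There are a countable distributive lattice $\LL$, a Banach lattice $X$ and a lattice homomorphism $T:\LL\To X$ with $\norm{T}=3$, such that every Banach lattice homomorphism $\hat T:(F,\norm{\cdot}_\ast)\To X$ with $\hat T\circ\phi=T$ has $\|\hat T\|\geq 10/3$.
\end{thm}

The remedy is to allow integrals in \eqref{star}. Let $\M$ be the set of finite positive Radon measures $\mu$ on $\LL^\ast$ such that $\int\abs{\delta_x}\,d\mu\leq 1$ for all $x\in\LL$. For continuous $f$ define
$$\norm{f}_\M=\sup_{\mu\in\M}\int\abs{f}\,d\mu .$$

\begin{thm}\label{main}
Let $\LL$ be any lattice. Then
$$\norm{f}_\infty\leq\norm{f}_\ast\leq\norm{f}_\M\leq 2\norm{f}_\infty\qquad\text{for all } f\in F,$$
and $(F,\norm{\cdot}_\M)$, with $\phi$, is the free Banach lattice generated by $\LL$.
\end{thm}

Thus, with the original norm, $\hat T$ always exists, is unique and satisfies $\norm{T}\leq\|\hat T\|\leq2\norm{T}$. Only the equality of norms can fail, and in many cases it does not:

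\begin{thm}\label{retract}
Suppose that every finite subset of $\LL$ is fixed pointwise by some lattice homomorphism $r:\LL\To\LL$ with finite range. Then $\norm{\cdot}_\ast=\norm{\cdot}_\M$ on $F$, so $(F,\norm{\cdot}_\ast)$, with $\phi$, is the free Banach lattice generated by $\LL$. This applies to finite lattices, linear orders and Boolean algebras.
\end{thm}

In particular, those uses of \cite[Theorem~1.2]{ARA19} that concern only isomorphic properties are unaffected, and so are its uses for linear orders in \cite[Sections~5 and~6]{ARA19}.

The argument in \cite{ARA19} starts from a quotient of the free Banach lattice over the set $\LL$, whose norm is known from \cite{ART18}. It reduces to distributive lattices, estimates the quotient norm by a perturbation argument when $\LL$ is finite, and passes to infinite lattices through an extension lemma, which is where the error lies. We need none of these steps. The universal property is checked directly, using the theorems of Hahn--Banach, Kakutani and Riesz.

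Several ingredients come from earlier work. Positive functionals are used to define the free norm in \cite{dPW15}, and to reduce to $L_1$-spaces in \cite{ART18}. The comparison with the supremum norm, with constant $2$, is due to Avil\'es, Mart\'inez-Cervantes, Rodr\'iguez Abell\'an and Rueda Zoca (\cite[Theorem~2.7]{AMRR1}, \cite[Theorem~3.9]{AMRR2}), and a direct proof of it is given in \cite[Section~7]{BGHMT}. The order unit in Lemma~\ref{measure} is that of \cite[Lemma~2.5]{AMRR1}, and truncation to an interval is a standard device, used in this setting in \cite{BT26}. Theorem~\ref{counter} is similar in spirit to examples of Y.~Sternfeld \cite{Ste86}, in which three maps on a compact space uniformly separate the atomic measures but not all measures.

Theorem~\ref{main} is proved in Section~\ref{integrals} and Theorem~\ref{retract} in Section~\ref{sums}. Section~\ref{example} contains the proof of Theorem~\ref{counter}, which is independent of the other two, and locates the gap in \cite{ARA19}.

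\section{The norm of $FBL\langle\LL\rangle$ as a supremum of integrals}\label{integrals}

In this section $\LL$ is an arbitrary lattice. We use Kakutani's theorem in the following form \cite[Section~II.7]{Schaefer}: if $e>0$ is an element of a Banach lattice $X$, then the ideal $X_e=\bigcup_n[-ne,ne]$ is isomorphic, as a vector lattice, to $C(K)$ for some compact Hausdorff space $K$, with $e$ corresponding to the constant $1$.

Each element of $V$ has the form $P(\delta_{x_1},\ldots,\delta_{x_n})$, where $P$ is a lattice-linear expression, that is, one built from linear combinations, $\vee$ and $\wedge$.

\begin{lem}\label{measure}
Let $T:\LL\To X$ be a lattice homomorphism into a Banach lattice with $\norm{T}\leq1$, and let $f=P(\delta_{x_1},\ldots,\delta_{x_n})$. Then there is $\mu\in\M$ with $\mu(\LL^\ast)\leq2$ such that
$$\norm{P(Tx_1,\ldots,Tx_n)}=\int\abs{f}\,d\mu .$$
\end{lem}

\begin{proof}
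Put $y=P(Tx_1,\ldots,Tx_n)$, $a=\bigwedge_i x_i$, $b=\bigvee_i x_i$ and $e=\abs{Ta}\vee\abs{Tb}$. For $x\in\LL$ define
$$Sx=(Tx\vee Ta)\wedge Tb=T\big((x\vee a)\wedge b\big).$$
The first expression shows that $Sx_i=Tx_i$, that $\abs{Sx}\leq e$ and, since $X$ is distributive, that $S$ is a lattice homomorphism. The second shows that $\norm{Sx}\leq1$.

If $e=0$, then $y=0$ and we take $\mu=0$. Otherwise identify $X_e$ with $C(K)$. The formula $\theta(t)(x)=(Sx)(t)$ defines a continuous map $\theta:K\To\LL^\ast$ with $\delta_x\circ\theta=Sx$, and hence with $f\circ\theta=y$.

Choose a positive $\psi\in X^\ast$ with $\norm{\psi}\leq1$ and $\psi(\abs{y})=\norm{y}$. Its restriction to $C(K)$ is given by a Radon measure on $K$. Let $\mu$ be the image of that measure under $\theta$. Then $\mu(\LL^\ast)=\psi(e)\leq2$, and
$$\int\abs{\delta_x}\,d\mu=\psi(\abs{Sx})\leq1,\qquad \int\abs{f}\,d\mu=\psi(\abs{y})=\norm{y}.$$
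\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Taking $n=1$ in \eqref{star} gives $\norm{f}_\infty\leq\norm{f}_\ast$. So every $f\in F$ is a uniform limit of elements of $V$, and is continuous. Sums of Dirac measures give $\norm{f}_\ast\leq\norm{f}_\M$. Given $\nu\in\M$, apply Lemma~\ref{measure} to the map $x\mapsto\delta_x\in L_1(\nu)$. We get $\int\abs{f}\,d\nu\leq2\norm{f}_\infty$ for $f\in V$, and by uniform approximation for $f\in F$. This proves the inequalities. In particular, $(F,\norm{\cdot}_\M)$ is a Banach lattice in which $V$ is dense. Clearly $\phi$ is a lattice homomorphism and $\norm{\delta_x}_\M\leq1$.

Now let $T:\LL\To X$ be a bounded lattice homomorphism. Uniqueness of $\hat T$ follows from the density of $V$. For existence, the case $T=0$ being trivial, we may assume $\norm{T}=1$. By Lemma~\ref{measure},
$$\norm{P(Tx_1,\ldots,Tx_n)}\leq\norm{P(\delta_{x_1},\ldots,\delta_{x_n})}_\M$$
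for all $P$ and $x_1,\ldots,x_n$. Applied to the difference of two expressions, this shows that $P(\delta_{x_1},\ldots,\delta_{x_n})\mapsto P(Tx_1,\ldots,Tx_n)$ is well defined on $V$. It is a contractive vector lattice homomorphism, so it extends to a Banach lattice homomorphism $\hat T$ on $F$ with $\hat T\circ\phi=T$ and $\|\hat T\|\leq1$. Finally, $\|\hat T\|\geq\sup_x\|\hat T\delta_x\|=1$.
\end{proof}

\section{The norm of $FBL\langle\LL\rangle$ in terms of finite sums}\label{sums}

Finite sums do compute the free norm, provided that the constraints are imposed finitely many at a time. For a nonempty finite set $A\subset\LL$, define $\norm{f}_A\in[0,\infty]$ by formula \eqref{star} with $\sup_{x\in A}$ in place of $\sup_{x\in\LL}$.

\begin{prop}\label{inf}
For every lattice $\LL$ and every $f\in V$, we have $\norm{f}_\M=\inf_A\norm{f}_A$.
\end{prop}

\begin{proof}
Fix $A$ and a nonzero $\mu\in\M$, and consider the continuous map
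$$\Phi=\big(\abs{f},(\abs{\delta_x})_{x\in A}\big):\LL^\ast\To\mathbb{R}\times\mathbb{R}^A.$$
In finite dimensions the convex hull of a compact set is compact, so the $\mu$-average of $\Phi$ is a convex combination of values of $\Phi$. Hence $\int\Phi\,d\mu=\sum_{k=1}^n\lambda_k\Phi(x_k^\ast)$ with $\lambda_k\geq0$. After splitting terms we may assume that $\lambda_k\leq1$. Then $\lambda_kx_k^\ast\in\LL^\ast$ and, by positive homogeneity, $\int\Phi\,d\mu=\sum_k\Phi(\lambda_kx_k^\ast)$. Read coordinate by coordinate, this gives $\int\abs{f}\,d\mu\leq\norm{f}_A$.

Conversely, put $N(f)=\inf_A\norm{f}_A$. Since $\norm{f}_A$ decreases as $A$ grows, $N$ is subadditive. It is also absolutely homogeneous and monotone in $\abs{f}$, it dominates $\norm{\cdot}_\infty$, and $N(\delta_x)\leq1$. So $N$ is a lattice norm on $V$. Theorem~\ref{main}, applied to $\phi$ as a map into the completion of $(V,N)$, gives $N(f)\leq\norm{f}_\M$.
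\end{proof}

\begin{proof}[Proof of Theorem~\ref{retract}]
By density it suffices to consider $f=P(\delta_{x_1},\ldots,\delta_{x_n})$. Let $r$ fix $x_1,\ldots,x_n$ and have finite range $A$. If a family $(x_k^\ast)$ satisfies the constraint in $\norm{f}_A$, then $(x_k^\ast\circ r)$ satisfies the constraint in $\norm{f}_\ast$, and $f(x_k^\ast\circ r)=f(x_k^\ast)$. Therefore
$$\norm{f}_\M\leq\norm{f}_A\leq\norm{f}_\ast\leq\norm{f}_\M .$$

It remains to find $r$ in the three cases listed. If $\LL$ is finite, take the identity. If $\LL$ is linearly ordered, let $r(x)$ be the largest $x_i\leq x$, or $\min_i x_i$ if there is none. If $\LL$ is a Boolean algebra, let $e_1,\ldots,e_m$ be the atoms of the subalgebra generated by the $x_i$, choose ultrafilters $U_j\ni e_j$, and put $r(x)=\bigvee\set{e_j : x\in U_j}$.
\end{proof}

\section{A lattice for which the two norms differ}\label{example}

We now prove Theorem~\ref{counter}. The idea is that a compact group carries an invariant measure, while a free subgroup prevents finitely supported measures from being almost invariant.

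Let $G$ be the profinite completion of the free group on three generators $g_1,g_2,g_3$. It is a compact, metrizable, totally disconnected group. It contains the free group, because free groups are residually finite \cite[Section~6.1]{Robinson}. Let $m$ be its Haar probability measure.

Define $\LL$ to be the set of pairs $(u,v)$ of continuous functions
$$u:G\To\set{0,1,2,3},\qquad v:G\To\set{-3,-2,-1,0}$$
such that
\begin{equation}\label{rule}
u(t)\geq j\ \Longrightarrow\ v(g_jt)\geq j-3\qquad(t\in G,\ j=1,2,3).
\end{equation}
Pointwise maxima and minima preserve \eqref{rule}, so $\LL$ is a distributive lattice. It is countable, since $G$ has countably many clopen sets. Condition \eqref{rule} holds automatically when $u=0$ or $v=0$. In particular, $\LL$ contains the constant pairs
$$o=(0,0),\qquad p_i=(i,0),\qquad q_i=(0,-i)\qquad(i=1,2,3).$$

Let $X=L_1(m)\oplus_1L_1(m)$ and let $T:\LL\To X$ be the inclusion, which is a lattice homomorphism. By \eqref{rule} and the invariance of $m$,
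$$\int u\,dm=\sum_{j=1}^3m\set{u\geq j}\leq\sum_{j=1}^3m\set{v\geq j-3}=3-\int\abs{v}\,dm .$$
So $\norm{T(u,v)}\leq3$, with equality at $p_3$. That is, $\norm{T}=3$.

We shall test $\hat T$ on $f=f_1+f_2\in V$, where
$$f_1=\Big(\bigwedge_{i=1}^3\frac{\delta_{p_i}}{i}-\abs{\delta_o}\Big)^+,\qquad
f_2=\Big(\bigwedge_{i=1}^3\frac{-\delta_{q_i}}{i}-\abs{\delta_o}\Big)^+ .$$
Two lemmas are needed to estimate $\norm{f}_\ast$.

\begin{lem}\label{points}
For each $x^\ast\in\LL^\ast$ there are $t,s\in G$ such that
$$f_1(x^\ast)\,u(t)+f_2(x^\ast)\abs{v(s)}\leq\abs{x^\ast(u,v)}\qquad\text{for all }(u,v)\in\LL .$$
\end{lem}

\begin{proof}
Consider the clopen sets $C\subset G$ with $x^\ast(3\chi_C,0)<x^\ast(p_3)$. The union of two of them is again one of them, and $G$ is not one of them. By compactness, some $t\in G$ lies in none of them. Thus $x^\ast(3\chi_C,0)=x^\ast(p_3)$ for every clopen $C\ni t$.

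Let $x=(u,v)\in\LL$ and $i=u(t)$. We claim that $x^\ast(x)^+\geq i f_1(x^\ast)$. We may assume that $i\geq1$ and $f_1(x^\ast)>0$. With $C=\set{u=i}$ we have $x\vee o=(u,0)\geq p_i\wedge(3\chi_C,0)$, so
$$x^\ast(x)\vee x^\ast(o)\geq x^\ast(p_i)\geq i\big(f_1(x^\ast)+\abs{x^\ast(o)}\big)>x^\ast(o).$$
The maximum on the left is therefore $x^\ast(x)$, and the claim follows.

In the same way, there is $s\in G$ with $x^\ast(0,-3\chi_C)=x^\ast(q_3)$ for every clopen $C\ni s$. Suppose that $v(s)=-i\leq-1$ and $f_2(x^\ast)>0$. With $C=\set{v=-i}$ we have $x\wedge o=(0,v)\leq q_i\vee(0,-3\chi_C)$, so
$$x^\ast(x)\wedge x^\ast(o)\leq x^\ast(q_i)\leq -i\big(f_2(x^\ast)+\abs{x^\ast(o)}\big)<x^\ast(o).$$
Hence $x^\ast(x)^-\geq f_2(x^\ast)\abs{v(s)}$ in all cases. Adding the estimates for the positive and the negative part completes the proof.
\end{proof}

\begin{lem}\label{forest}
If $\alpha,\beta:G\To[0,\infty)$ are finitely supported, then
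$$\sum_{i=1}^3\sum_{t\in G}\min\set{\alpha(t),\beta(g_it)}\leq\sum_{t\in G}\alpha(t)+\sum_{s\in G}\beta(s).$$
\end{lem}

\begin{proof}
Form a bipartite graph on the disjoint union of the supports of $\alpha$ and $\beta$, with vertex weights given by $\alpha$ and $\beta$. Join $t$ in the first support to $s$ in the second, by an edge labelled $i$, when $s=g_it$. Distinct edges at a vertex have distinct labels. A cycle would thus give a nonempty reduced word $w$ in $g_1,g_2,g_3$ with $wt=t$ for some $t\in G$, which is impossible. So the graph is a finite forest.

Choose a root in each component, and assign to each edge its endpoint farther from the root. This assignment is injective. Each nonzero term on the left corresponds to an edge, and is at most the weight of the vertex assigned to that edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
If $\hat T$ is a Banach lattice homomorphism with $\hat T\circ\phi=T$, then $\hat Tf_1=(1,0)$ and $\hat Tf_2=(0,1)$, so $\|\hat Tf\|=2$. It is therefore enough to show that $\norm{f}_\ast\leq3/5$.

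Let $x_1^\ast,\ldots,x_n^\ast\in\LL^\ast$ satisfy $\sum_k\abs{x_k^\ast(x)}\leq1$ for all $x\in\LL$. Let $t_k,s_k$ be the points that Lemma~\ref{points} gives for $x_k^\ast$, and put
$$\alpha(t)=\sum_{k:\,t_k=t}f_1(x_k^\ast),\qquad\beta(s)=\sum_{k:\,s_k=s}f_2(x_k^\ast).$$
Write $a=\sum_t\alpha(t)$ and $b=\sum_s\beta(s)$, so that $\sum_k\abs{f(x_k^\ast)}=a+b$. Summing the inequality of Lemma~\ref{points} over $k$, we obtain
\begin{equation}\label{constraint}
\sum_t\alpha(t)u(t)+\sum_s\beta(s)\abs{v(s)}\leq1\qquad\text{for all }(u,v)\in\LL .
\end{equation}

Fix $i\in\set{1,2,3}$. The sets $\set{t:\alpha(t)>\beta(g_it)}$ and $\set{t:\alpha(t)<\beta(g_it)}$ are finite and disjoint, so some clopen set $C$ contains the first and misses the second. The pair
$$u=i-1+\chi_C,\qquad v=i-4+\chi_{g_iC}$$
belongs to $\LL$. Indeed, in \eqref{rule} the conclusion always holds if $j<i$, the premise never holds if $j>i$, and both say that $t\in C$ if $j=i$. For this pair, \eqref{constraint} reads
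$$ia-\sum_{t\notin C}\alpha(t)+(4-i)b-\sum_{t\in C}\beta(g_it)\leq1 .$$
By the choice of $C$, this is
$$ia+(4-i)b\leq1+\sum_t\min\set{\alpha(t),\beta(g_it)}.$$
Add these inequalities for $i=1,2,3$ and apply Lemma~\ref{forest}. The result is $6(a+b)\leq3+(a+b)$, that is, $a+b\leq3/5$.
\end{proof}

We can now say which step of \cite{ARA19} fails. Lemma~4.1 of that paper claims that each finite subset $\mathbb{F}_0$ of a distributive lattice $\LL$ lies in a finite sublattice $\mathbb{F}_1$ such that every homomorphism from $\mathbb{F}_1$ into a lattice $\mathbb{M}$ agrees on $\mathbb{F}_0$ with a homomorphism from $\LL$ into $\mathbb{M}$. This property is equivalent to the hypothesis of Theorem~\ref{retract}: in one direction apply it to the identity of $\mathbb{F}_1$, and in the other take $\mathbb{F}_1=r(\LL)$ and compose with $r$. So Theorem~\ref{retract} covers every lattice for which the conclusion of that lemma holds, and the lemma is false for the lattice of this section. Its proof treats the finitely many quotients of $\mathbb{F}_0$ as the only possible targets $\mathbb{M}$, whereas a homomorphism defined on $\mathbb{F}_1$ need not take its values in the image of $\mathbb{F}_0$.

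By Theorems~\ref{counter} and~\ref{main}, the least constant $c$ such that $\norm{\cdot}_\M\leq c\norm{\cdot}_\ast$ on $F$ for all lattices satisfies $10/9\leq c\leq2$. We have not determined its value.

\end{document}
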